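\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{tmain}{Theorem \ref{thm:main}}
\newtheorem*{tall}{Theorem \ref{thm:all}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Minors of Catalecticants and Common Linear Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14M12}
\keywords{Catalecticant matrices, determinantal ideals, secant varieties}

\begin{abstract}
Answering a question of Geramita, Raicu showed that in characteristic zero the middle catalecticant matrices of a generic form all have the same ideal of $3\times3$ minors, and that this ideal strictly contains the one coming from the first catalecticant. We give a short, self-contained proof, based on the multilinearity of the determinant and the fact that $u-v$ divides $u^b-v^b$. The argument applies to minors of any size, and so it also proves the equalities and inclusions conjectured for $k\times k$ minors.
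\end{abstract}

\maketitle

\section{Introduction}

A list of variables can be arranged into Hankel matrices of several shapes. Six variables, for instance, give
\[
\begin{bmatrix}
z_0&z_1&z_2&z_3&z_4\\
z_1&z_2&z_3&z_4&z_5
\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}
z_0&z_1&z_2&z_3\\
z_1&z_2&z_3&z_4\\
z_2&z_3&z_4&z_5
\end{bmatrix}.
\]
It is classical that all shapes with at least $k$ rows and $k$ columns have the same ideal of $k\times k$ minors \cite{GP,Eis,Con}. In the example, the $2\times2$ minors of either matrix generate the ideal of the rational normal quintic.

Hankel matrices are the multiplication tables of monomials in two variables. The table for monomials of degrees $a$ and $b$ in $n$ variables is the generic catalecticant $Cat(a,b;n)$, and we write $I_k(Cat(a,b;n))$ for its ideal of $k\times k$ minors. Geramita \cite{Ger} asked how this ideal changes when $a+b$ is fixed and $a$ varies. Pucci \cite{Puc} had shown that for $k=2$ it does not change, and Raicu \cite{Rai} gave the answer for $k=3$. Our purpose is to give an elementary proof of Raicu's theorem.

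\begin{tmain}
Over a field of characteristic zero, and for any $n\geq2$ and $d\geq4$:
\begin{enumerate}
\item $I_3(Cat(t,d-t;n))=I_3(Cat(2,d-2;n))$ whenever $2\leq t\leq d-2$;
\item $I_3(Cat(1,d-1;n))\subsetneq I_3(Cat(2,d-2;n))$.
\end{enumerate}
\end{tmain}

As Raicu observed, a theorem of Kanev then identifies the ideal in (1) with that of the secant line variety of the Veronese variety (Corollary~\ref{cor:secant}).

The size of the minors plays no special role in our argument, and we obtain the following generalization as well.

\begin{tall}
Over a field of characteristic zero, and for any $k,n\geq2$ and $d\geq2k-2$:
\begin{enumerate}
\item the ideals $I_k(Cat(t,d-t;n))$ with $k-1\leq t\leq d-k+1$ are all equal;
\item for $1\leq t\leq k-2$ there is an inclusion
\[I_k(Cat(t,d-t;n))\subseteq I_k(Cat(t+1,d-t-1;n)).\]
It is strict if $\binom{n+t}{t+1}\geq k$, and otherwise both ideals are zero.
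\end{enumerate}
\end{tall}

This is \cite[Conjecture~1.2]{Rai}, which goes back to Geramita's question Q4, with the necessary exception to strictness for matrices too small to have any $k\times k$ minors. Raicu proved the case $k=4$ in \cite[Section~6.3]{RaiT}. For general $k$, the ideals in (1) were known to have the same zero set, namely a cactus variety \cite{BB}. Buczy\'nski and Keneshlou \cite{BK} showed that they define the same scheme away from the locus where the minors of size $k-1$ vanish. We know of no earlier proof that the ideals themselves agree for all $k$ and $n$. In another direction, Agostini and Park \cite{AP} and Choi and Park \cite{CP} use Hilbert schemes of points to show that $3\times3$ minors generate the ideal of the secant line variety of any smooth projective variety in a sufficiently positive embedding.

The proof of Theorem~\ref{thm:main} in \cite{Rai} passes from minors to representations of a symmetric group, using the machinery of \cite{RaiS}, and compares these one isotypic component at a time. Partitions with three parts are handled by a calculation with Young symmetrizers, and the remaining ones by the theorem on Hankel matrices quoted above. The proof given here needs neither representation theory nor the Hankel case. It starts from the observation that if the forms labelling the columns of a minor have a common linear factor, then this factor can be moved to the row labels without changing a single entry. Such a minor belongs to two consecutive catalecticants, and a comparison of degrees (Lemma~\ref{lem:factor}) shows that minors of this kind span all the others.

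Both steps have precedents. Shifting indices between the rows and columns of a minor is a standard device for Hankel matrices; see \cite{Con}. The statement of Lemma~\ref{lem:factor} is essentially known in a dual form, from McKay's work on the Foulkes conjecture \cite{McK} as presented by Ikenmeyer \cite{Ike}; see Remark~\ref{rem:credit}. We give a direct proof of the lemma and apply it to catalecticants.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:factor} we prove the lemma and deduce an inclusion between the ideals of consecutive catalecticants. Theorem~\ref{thm:main} follows in Section~\ref{sec:three}, and Theorem~\ref{thm:all} in Section~\ref{sec:all}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Powers of linear forms}\label{sub:powers}

Let $K$ be a field of characteristic zero, and let $R_b$ be the space of forms of degree $b$ in $R=K[x_1,\dots,x_n]$. The powers $m^b$ of linear forms $m\in R_1$ span $R_b$. Indeed, if a linear functional $\varphi$ kills all of them, then
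\[
0=\varphi\bigl((c_1x_1+\dots+c_nx_n)^b\bigr)=\sum_{|\beta|=b}\frac{b!}{\beta_1!\cdots\beta_n!}\,\varphi(x^\beta)\,c^\beta
\]
for all $c\in K^n$, so $\varphi(x^\beta)=0$ for every $\beta$.

\subsection{Catalecticant matrices}

Fix $d$, and let $S=K[z_\gamma]$ be the polynomial ring with one variable for each monomial $x^\gamma\in R_d$. Let $z\colon R_d\to S$ be the linear map with $z(x^\gamma)=z_\gamma$. For $a+b=d$, the \emph{generic catalecticant} is the matrix
\[
Cat(a,b;n)=\bigl(z(x^\alpha x^\beta)\bigr)_{|\alpha|=a,\ |\beta|=b}.
\]
We shorten $I_k(Cat(a,b;n))\subseteq S$ to $I_k(a,b)$. Transposition gives
\begin{equation}\label{eq:transpose}
I_k(a,b)=I_k(b,a).
\end{equation}

For $f_1,\dots,f_k\in R_a$ and $g_1,\dots,g_k\in R_b$, define the \emph{bracket}
\[
[f_1,\dots,f_k\mid g_1,\dots,g_k]=\det\bigl(z(f_ig_j)\bigr)_{1\leq i,j\leq k}.
\]
It is $K$-linear in each of its $2k$ arguments. A bracket of monomials is zero or, up to sign, a minor of $Cat(a,b;n)$, and every $k\times k$ minor arises in this way. Hence all brackets lie in $I_k(a,b)$, and they generate it.

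\section{Common Linear Factors}\label{sec:factor}

\begin{lemma}\label{lem:factor}
Let $1\leq k\leq b$, and let $\Phi\colon (R_b)^k\to W$ be a multilinear map to a $K$-vector space. Suppose that
\[
\Phi(\ell h_1,\dots,\ell h_k)=0\quad\text{for all }\ell\in R_1\text{ and }h_1,\dots,h_k\in R_{b-1}.
\]
Then $\Phi=0$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=1$ holds because every monomial in $R_b$ has a linear factor. Let $k\geq2$, and fix $\ell,m\in R_1$ and $h_1,\dots,h_{k-1}\in R_{b-1}$. For each $g\in R_b$, the expression
\[
P_g(s)=\Phi\bigl((\ell-sm)h_1,\dots,(\ell-sm)h_{k-1},\,g\bigr)
\]
is a polynomial in $s\in K$, with coefficients in $W$, of degree at most $k-1<b$. Since $\ell^b-s^bm^b$ is a multiple of $\ell-sm$, the hypothesis gives
\[
P_{\ell^b}(s)=s^b\,P_{m^b}(s)\quad\text{for all }s\in K.
\]
As $K$ is infinite, we may compare the coefficients of $s^b$, and we find
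\[
0=P_{m^b}(0)=\Phi(\ell h_1,\dots,\ell h_{k-1},m^b).
\]
Thus for each $m$ the map $\Phi(-,\dots,-,m^b)$ satisfies the hypothesis of the lemma with $k-1$ arguments, and it vanishes by induction. The powers $m^b$ span $R_b$, so $\Phi=0$.
\end{proof}

\begin{example}
For $k=b=2$ the argument amounts to the identity
\[
\Phi(\ell h,m^2)=\Phi(\ell h,\ell^2)-\tfrac12\Phi\bigl((\ell-m)h,\ell^2-m^2\bigr)-\tfrac12\Phi\bigl((\ell+m)h,\ell^2-m^2\bigr),
\]
valid for any bilinear $\Phi$. The three pairs on the right have the common factors $\ell$, $\ell-m$ and $\ell+m$.
\end{example}

\begin{proposition}\label{prop:step}
If $a+b=d$ and $b\geq k\geq1$, then
\[I_k(a,b)\subseteq I_k(a+1,b-1).\]
\end{proposition}

\begin{proof}
Fix $f_1,\dots,f_k\in R_a$, and let $\Phi(g_1,\dots,g_k)$ be the class of the bracket $[f_1,\dots,f_k\mid g_1,\dots,g_k]$ in $W=S/I_k(a+1,b-1)$. For $\ell\in R_1$ and $h_1,\dots,h_k\in R_{b-1}$ we have
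\[
[f_1,\dots,f_k\mid \ell h_1,\dots,\ell h_k]=[\ell f_1,\dots,\ell f_k\mid h_1,\dots,h_k],
\]
because both sides equal $\det\bigl(z(\ell f_ih_j)\bigr)$. The right side lies in $I_k(a+1,b-1)$, so Lemma~\ref{lem:factor} gives $\Phi=0$. Hence every bracket generating $I_k(a,b)$ lies in $I_k(a+1,b-1)$.
\end{proof}

\begin{remark}\label{rem:credit}
With $U=R_1^*$, Lemma~\ref{lem:factor} says that the natural map
\[
(\operatorname{Sym}^bU)^{\otimes k}\longrightarrow\operatorname{Sym}^kU\otimes(\operatorname{Sym}^{b-1}U)^{\otimes k}
\]
is injective for $k\leq b$. Under Schur--Weyl duality, this map is the ``right factor'' in the proof of McKay's propagation theorem \cite{McK} for the Foulkes--Howe map. Its injectivity is stated for $k<b$ in \cite[Section~5]{Ike}, and proved there using representations of $GL_2$. For recent related work on the stabilization of the Foulkes--Howe map, see \cite{OAI}. The count of degrees in our proof is in the spirit of the Dedekind--Mertens lemma on the content of a product of polynomials.
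\end{remark}

\section{$3\times3$ Minors}\label{sec:three}

\begin{theorem}[Raicu \cite{Rai}]\label{thm:main}
Over a field of characteristic zero, and for any $n\geq2$ and $d\geq4$:
\begin{enumerate}
\item $I_3(Cat(t,d-t;n))=I_3(Cat(2,d-2;n))$ whenever $2\leq t\leq d-2$;
\item $I_3(Cat(1,d-1;n))\subsetneq I_3(Cat(2,d-2;n))$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Raicu \cite{Rai}]\label{cor:secant}
For $2\leq t\leq d-2$, the $3\times3$ minors of $Cat(t,d-t;n)$ generate the ideal of the variety of secant lines to the $d$-th Veronese embedding of $\mathbb{P}^{n-1}$.
\end{corollary}

\begin{proof}
By \cite[Theorem~3.3(ii)]{Kan}, the ideal of this variety is the sum $I_3(1,d-1)+I_3(2,d-2)$. By Theorem~\ref{thm:main}, the sum equals $I_3(t,d-t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:step} and \eqref{eq:transpose} give
\[
I_3(1,d-1)\subseteq I_3(2,d-2)\subseteq\dots\subseteq I_3(d-2,2)=I_3(2,d-2).
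\]
This proves (1) and the inclusion in (2).

For strictness, set the variable $z(x_1^{d-2}x_2^2)$ equal to $1$ and all other variables of $S$ equal to $0$. In $Cat(1,d-1;n)$ only the rows labelled $x_1$ and $x_2$ remain nonzero, so every element of $I_3(1,d-1)$ vanishes at this point. But
\[
[x_1^2,\ x_1x_2,\ x_2^2\mid x_1^{d-4}x_2^2,\ x_1^{d-3}x_2,\ x_1^{d-2}]\in I_3(2,d-2)
\]
becomes the determinant of the identity matrix.
\end{proof}

\section{$k\times k$ Minors}\label{sec:all}

The same chain of inclusions is available for every $k$. Only the point that detects strictness has to be chosen differently.

\begin{theorem}\label{thm:all}
Over a field of characteristic zero, and for any $k,n\geq2$ and $d\geq2k-2$:
\begin{enumerate}
\item the ideals $I_k(Cat(t,d-t;n))$ with $k-1\leq t\leq d-k+1$ are all equal;
\item for $1\leq t\leq k-2$ there is an inclusion
\[I_k(Cat(t,d-t;n))\subseteq I_k(Cat(t+1,d-t-1;n)).\]
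It is strict if $\binom{n+t}{t+1}\geq k$, and otherwise both ideals are zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:step} and \eqref{eq:transpose} give
\[
I_k(1,d-1)\subseteq\dots\subseteq I_k(d-k+1,k-1)=I_k(k-1,d-k+1).
\]
Since $k-1\leq d-k+1$, this proves (1) and the inclusions in (2).

Let $1\leq t\leq k-2$, and note that $\binom{n+t}{t+1}=\dim R_{t+1}\geq\dim R_t$. If this number is less than $k$, then both matrices have fewer than $k$ rows and both ideals are zero. Assume therefore that $\dim R_{t+1}\geq k$.

Choose distinct points $p_1,\dots,p_{t+2}\in K^n$ of the form $(1,c,0,\dots,0)$. By interpolation in one variable, the evaluations at these points are linearly dependent on $R_t$ and independent on $R_{t+1}$. No nonzero form vanishes on the whole hyperplane $x_1=1$, so the evaluations at its points span $R_{t+1}^*$. As $t+2\leq k\leq\dim R_{t+1}$, we can extend our list to points $p_1,\dots,p_k$ of this hyperplane whose evaluations are independent on $R_{t+1}$. Choose $f_1,\dots,f_k\in R_{t+1}$ with $f_i(p_j)=\delta_{ij}$.

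Now specialize the variables of $S$ so that $z(g)$ becomes $g(p_1)+\dots+g(p_k)$ for all $g\in R_d$. The matrix $Cat(t,d-t;n)$ becomes the product
\[
\bigl(x^\alpha(p_j)\bigr)_{\alpha,j}\cdot\bigl(x^\beta(p_j)\bigr)_{j,\beta},\qquad |\alpha|=t,\quad|\beta|=d-t.
\]
The $k$ columns of the first factor are dependent, so every element of $I_k(t,d-t)$ specializes to zero. On the other hand, $e=d-2t-2$ is nonnegative, and
\[
[f_1,\dots,f_k\mid x_1^ef_1,\dots,x_1^ef_k]\in I_k(t+1,d-t-1)
\]
becomes the determinant of the identity matrix.
\end{proof}

\begin{remark}
Theorem~\ref{thm:all} also holds in characteristic $p>k$, and hence Theorem~\ref{thm:main} holds for $p\geq5$. Extending the ground field does not affect whether one ideal contains another, so we may take $K$ infinite. The characteristic then matters only in the last line of the proof of Lemma~\ref{lem:factor}. In that proof, replace $\ell^b$ and $m^b$ by $\ell^kh$ and $m^kh$ with $h\in R_{b-k}$, and compare the coefficients of $s^k$ in $P_{\ell^kh}(s)=s^kP_{m^kh}(s)$. Since $k!\neq0$, the argument of Section~\ref{sub:powers} shows that the powers $m^k$ span $R_k$, so the forms $m^kh$ span $R_b$.
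\end{remark}

\end{document}
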